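\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand\sss{\subsubsection}
\def\CC{\mathbb{C}}\def\DD{\mathbb{D}}\def\LL{\mathbb{L}}\def\RR{\mathbb{R}}
\def\Gm{\mathbb{G}_m}\def\Ga{\mathbb{G}_a}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}\def\sfP{\mathsf{P}}
\def\frX{\mathfrak{X}}\def\frg{\mathfrak{g}}\def\frn{\mathfrak{n}}\def\fra{\mathfrak{a}}
\def\Bun{\mathrm{Bun}}\def\Loc{\mathrm{Loc}}\def\Eis{\mathrm{Eis}}\def\Av{\mathrm{Av}}
\def\Hom{\mathrm{Hom}}\def\res{\mathrm{res}}\def\Res{\mathrm{Res}}\def\Ad{\mathrm{Ad}}
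\def\Sh{\mathit{Sh}}\def\ssupp{\mathit{ss}}\def\pH{{}^{p}\!H}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tl}[1]{[\![#1]\!]}
\newcommand{\lr}[1]{(\!(#1)\!)}

\title{Spherical varieties and topological invariance of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D24, 14M27}
\keywords{Betti geometric Langlands, relative Langlands duality, universal nilpotent cone, spherical varieties, singular support}

\begin{document}

\begin{abstract}
We prove that the periods of nilpotent sheaves on $\Bun_G$ along any quasi-affine spherical variety, with or without a Whittaker twist, are locally constant over the moduli of curves. Conversely, an affine $G$-variety without nonconstant invariant functions has this property only if it is spherical. It follows that tensor products of nilpotent sheaves need not be non-characteristic over the moduli of curves, which answers a question of Kj\ae rsgaard.
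\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periods in Betti geometric Langlands}
Fix a connected complex reductive group $G$ and a Borel subgroup $B$. To a smooth projective curve $X$, the Betti geometric Langlands program \cite{BN} attaches the category of {\em nilpotent sheaves} on $\Bun_G(X)$, those whose singular support lies in the global nilpotent cone.

This category is a topological invariant of $X$ in a precise sense. For a family of curves $\pi:\frX\to S$, with relative moduli stack $\Pi:\Bun_G(\pi)\to S$, Nadler and Yun \cite{NY} constructed the universal nilpotent cone $\cN_\pi\subset T^*\Bun_G(\pi)$. Call a sheaf {\em horizontal} if its singular support lies in $\cN_\pi$. They conjectured that over a contractible open subset of $S$, a nilpotent sheaf on one fiber has a unique horizontal extension. F\ae rgeman and Kj\ae rsgaard proved this in \cite{FK}.

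Automorphic sheaves, like automorphic forms, are studied through their periods. A $G$-variety $Y$ gives a stack $p:\Bun_G^Y\to\Bun_G$ of bundles with a section of the associated $Y$-bundle, and a {\em period sheaf} $\cP_Y=p_!\CC$. The $Y$-period of $\cF$ is $\Gamma_c(\Bun_G,\cP_Y\otimes\cF)$. For $Y=G/H$ it is $\Gamma_c(\Bun_H,\cF)$.

Recall that $Y$ is {\em spherical} if it has a dense $B$-orbit. For certain smooth spherical $Y$, Ben-Zvi, Sakellaridis and Venkatesh \cite[Conjecture 12.1.1]{BZSV} conjecture that Langlands duality takes the projection of $\cP_Y$ to nilpotent sheaves to an $L$-sheaf. In the Betti setting the $L$-sheaf sees only the topology of $X$. The conjecture is open in general, and it raises the question of which periods are topological invariants. We show that the answer is the spherical ones.

\subsection{Spherical periods are topological}
We allow the twists of $\cP_Y$ by the canonical bundle and by an additive character that occur in \cite{BZSV}; see \S\ref{ss:period}. The {\em nilpotent projection} is the left adjoint to the inclusion of nilpotent sheaves into all sheaves on $\Bun_G(X)$.

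\begin{theorem}[See Theorems \ref{th:ULA} and \ref{th:main}]\label{th:intro main}
Let $Y$ be a quasi-affine spherical $G$-variety, possibly twisted, and let $\pi$ be a family of curves of genus $g\ge1$ over a smooth variety $S$.
\begin{enumerate}
\item The period sheaf $\cP_Y$ on $\Bun_G(\pi)$ is non-characteristic over $S$.
\item The nilpotent projections of the restrictions of $\cP_Y$ to the fibers of $\Pi$ are the restrictions of one horizontal sheaf.
\item If $\cF$ is a horizontal sheaf over an analytic open subset $U\subset S$, then its period $\Pi_!(\cP_Y\otimes\cF)$ is locally constant on $U$.
\end{enumerate}
\end{theorem}

We do not assume that $Y$ is smooth or has a dual variety. The sheaf in (2) is compatible with base change. So the projected period sheaf is equivariant under the mapping class group, or under the stabilizer of the spin structure in the twisted case. Its Langlands transform is also independent of the complex structure (Corollary \ref{c:transform}). Any topological formula for this transform, such as the conjectural one of \cite{BZSV}, therefore needs to be checked for only one complex structure on a given surface.

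Three special cases were known: Eisenstein series, the Whittaker period, and the group case $Y=G$ with its $G\times G$-action. Gaitsgory and Raskin \cite{GR} prove local acyclicity of these three kernels in mixed characteristic, each by its own geometric argument. The corresponding cases of (3) are at the core of \cite{FK}.

Our proof of (1) is uniform and uses no compactification. Given a sequence of sections running off to infinity in $Y$, we make them constant on a small disc by gauge transformations that stay bounded. We then deform the curve inside that disc only. To pass from (1) to (2) we use a spectral projector in families, an idea due to \cite{FK}. Part (3) also uses the main theorem of that paper.

We do not identify the Langlands transform with an $L$-sheaf, and we do not treat hyperspherical varieties that have no twisted polarization.

\subsection{Topological periods are spherical}
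For a coweight $\lambda$, let $\Eis^\lambda$ be the $!$-direct image of the constant sheaf along $\Bun_B^\lambda(\pi)\to\Bun_G(\pi)$. It is horizontal.

\begin{theorem}[See Theorem \ref{th:converse}]\label{th:intro converse}
Let $Y$ be an irreducible affine $G$-variety with $\CC[Y]^G=\CC$, and let $\cP_Y$ be its untwisted period sheaf. The following are equivalent.
\begin{enumerate}
\item $Y$ is spherical.
\item For every family $\pi$, the sheaf $\cP_Y$ is non-characteristic over the base.
\item For every family $\pi$, the $Y$-periods of all horizontal sheaves are locally constant.
\item For every family $\pi$, the $Y$-periods of all $\Eis^\lambda$ are locally constant.
\end{enumerate}
If $Y$ is not spherical, then (2)--(4) fail in every sufficiently large genus.
\end{theorem}

The hypothesis on invariants excludes examples such as the trivial action on a line. The simplest failure occurs for $\Gm$ scaling $\CC^2$. A line bundle of degree $2$ on a curve of genus $g\ge3$ can have two independent sections only if the curve is hyperelliptic, and the period jumps there.

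\subsection{Tensor products of nilpotent sheaves}
Kj\ae rsgaard \cite{Kj} proved that in semisimple rank one, tensor products and sheaf Homs of horizontal sheaves are non-characteristic over the moduli of curves. He showed that his singular support estimate fails for $\mathrm{GL}_n$ with $n\ge3$, and asked whether the conclusion nevertheless holds for all $G$. Applying our results to the triple product variety $G^3/G$ gives the answer.

\begin{cor}\label{c:tensor}
Suppose $G$ has a simple factor of rank at least $2$. There are coweights $\lambda,\mu$ such that in every sufficiently large genus, neither $\Eis^\lambda\otimes\Eis^\mu$ nor $\mathcal{H}om(\Eis^\lambda,\DD\Eis^\mu)$ is non-characteristic over the moduli of curves.
\end{cor}

\section{Generalities on singular support}

Varieties are over $\CC$. A sheaf is a complex of sheaves of $\CC$-vector spaces in the classical topology, and $\DD$ is Verdier duality. Local properties on a stack are tested on smooth charts of finite type.

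\subsection{Non-characteristic sheaves}\label{ss:facts}
Let $M\to S$ be a smooth map of smooth varieties. A sheaf $\cK$ on $M$ is {\em non-characteristic} if its singular support $\ssupp(\cK)$ contains no nonzero covector pulled back from $S$. It is {\em weakly constructible} if its cohomology sheaves are locally constant along the strata of one algebraic stratification. Stalks may be infinite-dimensional.

We use the following facts from \cite[\S\S5.4, 8.4, 8.5, 10.3]{KS}.
\begin{enumerate}
\item Both properties are preserved by cones, direct summands and tensor products with local systems. They are also preserved by smooth pullback and proper direct image between spaces smooth over $S$.
\item A sheaf is weakly constructible if and only if its singular support lies in a closed conic algebraic Lagrangian. Its singular support is then such a Lagrangian. Sheaves with singular support in a given closed cone are stable under limits and colimits.
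\item Weakly constructible sheaves carry the perverse t-structure. For a fixed Whitney stratification, it is compatible with filtered colimits. Generic microstalks are t-exact, so singular support does not grow on passing to perverse cohomology or to perverse subquotients.
\item On non-characteristic weakly constructible sheaves, restriction to a fiber $M_s$ is t-exact up to a shift.
\end{enumerate}

\subsection{Non-proper direct images}
The next lemma is a sheaf-theoretic form of Malgrange's condition at infinity. Covectors are regarded as real covectors.

\begin{lemma}\label{l:nonproper}
Let $p:\Omega\to M$ be a map of manifolds, and let $\rho:\Omega\to[1,\infty)$ be a smooth function such that $(p,\rho):\Omega\to M\times\RR$ is proper. Let $\cA$ be a bounded sheaf on $\Omega$, and let $\xi\in\ssupp(p_!\cA)$. Then there are $\zeta_n\in\Omega$, $\xi_n\in T^*_{p(\zeta_n)}M$ and $\epsilon_n\in\RR$ with
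\[
\xi_n\to\xi,\qquad \epsilon_n\to0,\qquad p^*\xi_n+\epsilon_n\,d\log\rho\in\ssupp(\cA)\cap T^*_{\zeta_n}\Omega .
\]
\end{lemma}

\begin{proof}
Put $r=1/\rho$. The map $(p,r):\Omega\to M\times\RR_{>0}$ is proper. Let $\cA'=(p,r)_!\cA$, and let $j$ be the inclusion of $M\times\RR_{>0}$ in $M\times\RR$. Then $p_!\cA$ is the direct image of $j_!\cA'$, whose support is proper over $M$. So $(\xi,0)\in\ssupp(j_!\cA')$ over some $r_0\in[0,1]$.

There are then covectors $\xi_n+\tau_n\,dr\in\ssupp(\cA')$, over points with coordinate $r_n>0$, such that $\xi_n\to\xi$ and $r_n\tau_n\to0$. If $r_0>0$, take a constant sequence. If $r_0=0$, this is the estimate for $j_!$ in \cite[Theorem 6.3.1]{KS}. Now apply the estimate for the proper direct image $(p,r)_!$, and use $dr=-r\,d\log\rho$.
\end{proof}

\subsection{Sequential colimits}
Let $\cK_0\to\cK_1\to\cdots$ be weakly constructible sheaves on a smooth variety $M$, with colimit $\cK$. We do not assume that there is a common stratification. Define
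\[
I^j_n=I^j_n(\cK_\bullet)=\colim_{m}\ \mathrm{Im}(\pH^j\cK_n\to\pH^j\cK_m).
\]
This is a perverse quotient of $\pH^j\cK_n$. The maps $I^j_n\to I^j_{n+1}$ are injective, and $\colim_nI^j_n=\colim_n\pH^j\cK_n$.

\begin{lemma}\label{l:colim}
Let $\Lambda\subset T^*M$ be a closed conic algebraic Lagrangian. Then $\ssupp(\cK)\subset\Lambda$ if and only if $\ssupp(I^j_n)\subset\Lambda$ for all $j,n$.
\end{lemma}

\begin{proof}
The colimits of the perverse truncations of the $\cK_n$ filter $\cK$, with graded pieces $\colim_nI^j_n[-j]$. This filtration converges, because the perverse and ordinary t-structures differ by at most $\dim M$. This proves the ``if'' direction.

Next we show that $\cK=0$ forces all $I^j_n$ to vanish. Otherwise, choose an irreducible component $Z$ of the support of some $I^j_n$ whose dimension $d$ is as large as possible. Near a very general point $z\in Z$, each $I^j_n$ is a local system on $Z$ in degree $-d$, so the transition maps are injective on stalks at $z$. Thus the stalk of $\colim_nI^j_n$ at $z$ lies in degree $-d$ for all $j$, and it is nonzero for some $j$. The spectral sequence of the filtration degenerates at $z$, giving $\cK_z\ne0$. This is a contradiction.

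Finally suppose $\ssupp(\cK)\subset\Lambda$. The cones $\cK'_n$ of $\cK_n\to\cK$ are weakly constructible and have colimit zero. Hence all $I^j_n(\cK'_\bullet)$ vanish. The kernel of $\pH^j\cK_n\to\pH^j\cK$ is a quotient of $\pH^{j-1}\cK'_n$, so it maps to zero in $I^j_n(\cK_\bullet)$. Therefore $I^j_n(\cK_\bullet)$ is a subobject of $\pH^j\cK$, and its singular support lies in $\Lambda$.
\end{proof}

Now let $M\to S$ be smooth. Let $\Lambda^{\mathrm{rel}}\subset T^*(M/S)$ be a closed conic relative Lagrangian, with lifting $\Lambda\subset T^*M$ in the sense of \cite[Proposition 2.2.2]{NY}. By \cite[Proposition 2.2.4]{NY}, any non-characteristic conic Lagrangian in $T^*M$ that maps into $\Lambda^{\mathrm{rel}}$ is contained in $\Lambda$.

\begin{prop}\label{p:colim}
Suppose each $\cK_n$ is non-characteristic and $\ssupp(\cK|_{M_s})\subset\Lambda^{\mathrm{rel}}_s$ for all $s\in S$. Then $\ssupp(\cK)\subset\Lambda$.
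\end{prop}

\begin{proof}
By \S\ref{ss:facts}, each $I^j_n$ is non-characteristic, and its formation commutes with restriction to $M_s$ up to a shift. Lemma \ref{l:colim} on $M_s$ gives $\ssupp(I^j_n|_{M_s})\subset\Lambda^{\mathrm{rel}}_s$. For general $s$, the fiber $M_s$ is transverse to a Whitney stratification for $I^j_n$. In that case $\ssupp(I^j_n|_{M_s})$ is the image of $\ssupp(I^j_n)|_{M_s}$.

Each component of $\ssupp(I^j_n)$ dominates $S$, since it is a non-characteristic conic Lagrangian. It therefore maps into $\Lambda^{\mathrm{rel}}$, and so lies in $\Lambda$. Now apply Lemma \ref{l:colim} on $M$.
\end{proof}

\section{Nilpotent sheaves and spherical varieties: recollections}

From now on $\pi:\frX\to S$ is a family of smooth connected projective curves of genus $g\ge1$ over a smooth variety. We write $B=TN$, with $T$ a maximal torus and $N$ the unipotent radical.

\subsection{Nilpotent sheaves}
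The cone $\cN_\pi$ consists of the covectors on $\Bun_G(\pi)$ that pull back to zero at some point of $\Bun_B(\pi)$. It is closed, and it is the lifting of the relative nilpotent cone \cite[Theorem 4.4.3]{NY}. For a representation $V$ of the dual group $G^\vee$, we have the Hecke functor
\[
H_V:\Sh(\Bun_G(\pi))\to\Sh(\Bun_G(\pi)\times_S\frX).
\]

\begin{theorem}[{\cite{NY-spec}, \cite[\S18.1]{AGKRRV}}]\label{th:Hecke}
A sheaf $\cF$ on $\Bun_G(X)$ is nilpotent if and only if $H_V\cF$ is locally constant along $X$ for every irreducible $V$.
\end{theorem}

\begin{theorem}[\cite{FK}]\label{th:FK}
Let $U\subset S$ be a contractible analytic open subset and $s\in U$. Restriction is an equivalence from horizontal sheaves on $\Bun_G(\pi_U)$ to nilpotent sheaves on $\Bun_G(\frX_s)$. Moreover, the sheaves $\Eis^\lambda$ are horizontal.
\end{theorem}

The conventions of \cite{FK} take the derived group to be simply connected. To remove this assumption, choose a central extension $G'\to G$ by a torus $T'$ such that $G'$ satisfies it. The map $\Bun_{G'}(\pi)\to\Bun_G(\pi)$ is a smooth surjection with \v Cech nerve $\Bun_{G'\times T'^{\bullet}}(\pi)$. The stacks of Borel bundles correspond under base change. Hence so do the universal cones and the Eisenstein sheaves, and both statements descend to $G$.

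\subsection{Period sheaves}\label{ss:period}
We follow \cite[\S10]{BZSV}, omitting the normalizing shifts. Put $\wt G=G\times\Gm$. A {\em twisted} $G$-variety is a $\wt G$-variety $Y$ with a $\wt G$-equivariant $\Ga$-torsor $\Psi\to Y$. Here $G$ acts trivially on $\Ga$, and $\Gm$ acts with weight $2$. We always assume that $Y$ is quasi-affine.

Fix a square root $\omega^{1/2}$ of $\omega_\pi$. For a $G$-bundle $\cE$, let $\wt\cE$ be the $\wt G$-bundle $\cE\times\omega^{1/2}$. Let $p:\Bun_G^Y(\pi)\to\Bun_G(\pi)$ classify sections $y$ of the associated bundle $\wt\cE(Y)$. Pulling back $\Psi$ along $y$ gives an $\omega$-torsor on the curve. Its class in $H^1(\omega)=\CC$ defines a function $\res$ on $\Bun_G^Y(\pi)$. The period sheaf is
\[
\cP_Y=p_!\,\CC_{\{\mathrm{Re}(\res)\ge0\}}.
\]
The constant sheaf of a closed half-plane is the usual Betti substitute for the exponential. In the {\em untwisted} case $\Psi$ and the $\Gm$-action are trivial. Then $\cP_Y=p_!\CC$, and $\omega^{1/2}$ is not needed.

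The group $\Gm$ acts along the fibers of $p$ and scales $\res$ with weight $2$. Splitting off the origin from the half-plane therefore gives a triangle
\begin{equation}\label{triangle}
p_!\CC_{\{\res=1\}}[-1]\to\cP_Y\to p_!\CC_{\{\res=0\}}.
\end{equation}
In particular $\cP_Y$ is constructible.

\subsection{Local structure}\label{ss:local}
Assume $Y$ is spherical, and embed it as a locally closed subvariety of a representation $V$ of $\wt G$. It has finitely many $G$-orbits, each of them spherical and $\Gm$-stable. Fix an orbit $O$, with closure $\ov O\subset V$ and open $B$-orbit $O^\circ$. The ideal of $\ov O\setminus O^\circ$ in $\CC[\ov O]$ contains a $B$-eigenfunction $f_0$, and then $O^\circ=\{f_0\ne0\}$. Define
\[
\psi:O^\circ\to\frg^*,\qquad \psi(y)(\xi)=(\xi f_0)(y)/f_0(y).
\]

Let $P$ be the parabolic subgroup stabilizing $O^\circ$, with unipotent radical $N_P$. The local structure theorem (\cite{BLV}, \cite[\S2]{Kn}) states the following. The map $\psi$ is $P$-equivariant, and its image is a single free $N_P$-orbit. The fiber $\Sigma$ over the $T$-fixed point of that orbit is a single $T$-orbit. Thus $O^\circ\cong N_P\times\Sigma$, and the $N_P$-coordinate of $y$ is a regular function of $\psi(y)$.

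Let $A$ be the quotient of $T$ acting simply transitively on $\Sigma$. Choose $\fra\subset\mathrm{Lie}\,T$ mapping isomorphically to $\mathrm{Lie}\,A$. The group $\Gm$ scales each $B$-eigenfunction. It therefore preserves $\Sigma$ and acts on it through $A$. So if $h$ is the standard generator of $\mathrm{Lie}\,\Gm$, there is $\eta\in\fra$ such that
\begin{equation}\label{eta}
\text{the vector field of $h-\eta$ vanishes on $\Sigma$.}
\end{equation}

Choose further $B$-eigenfunctions $f_1,\dots,f_r\in\CC[\ov O]$ such that the weights of $f_0,\dots,f_r$ generate the character lattice of $A$. Let $V_j$ be dual to the span of the $G$-translates of $f_j$, and let $F_j:\ov O\to V_j$ be the resulting $\wt G$-equivariant map. Then $f_j$ is a linear coordinate of $F_j$. No $F_j$ has a zero on $O$, and $F_0^{-1}(0)=\ov O\setminus O$.

\begin{lemma}\label{l:gauge}
Let $\Delta$ be a disc with center $0$.
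\begin{enumerate}
\item A holomorphic map $y:\Delta\to O^\circ$ can be written as $y(z)=b_y(z)\sigma_y$, where $b_y:\Delta\to B$ and $\sigma_y\in\Sigma$ depend holomorphically on $y$.
\item Let $y_n$ be a sequence of such maps. Suppose that for each $j$, some constant multiples of $F_j\circ y_n$ converge locally uniformly to a map whose $f_j$-coordinate has no zero. Then $b_{y_n}$ converges locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y(z)=u(z)\sigma(z)$ with $u(z)\in N_P$ and $\sigma(z)\in\Sigma$. Then $\sigma(z)=\exp(\ell(z))\sigma(0)$ for a unique holomorphic $\ell:\Delta\to\fra$ with $\ell(0)=0$. Put $b_y=u\exp(\ell)$ and $\sigma_y=\sigma(0)$.

The map $u$ is a regular function of $\psi(y)$, whose coordinates are coordinates of $F_0(y)/f_0(y)$. The map $\ell$ is a linear function of the $\log\big(f_j(y(z))/f_j(y(0))\big)$. These quantities do not change when each $F_j\circ y$ is multiplied by a constant, so (2) follows.
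\end{proof}

The points $\sigma_{y_n}$ need not converge. The lemma is an analytic version of the argument behind the Cartan decomposition for loop spaces of spherical varieties; compare \cite{GN}.

\section{Universal period sheaf}

\subsection{Local acyclicity}
This section proves the following.

\begin{theorem}\label{th:ULA}
If $Y$ is a twisted spherical variety, then $\cP_Y$ is non-characteristic over $S$.
\end{theorem}

\sss{Reduction to one orbit}
Let $M\to\Bun_G(\pi)$ be a smooth chart, with universal bundle $\cE$ on $\frX_M$. Fix an orbit $O\subset Y$ and keep the notation of \S\ref{ss:local}. Let $p:Z\to M$ classify pairs $(m,y)$, where $y$ is a section of $\wt\cE_m(\ov O)$ that lies generically in $O$. Let $Z^Y\subset Z$ be the open subset where $y$ lies everywhere in $Y$. For $a\in\CC$, let $Z^a\subset Z^Y$ be the locus $\res=a$.

Stratify $\Bun_G^Y(\pi)$ by the orbit in which the section generically lies. By \eqref{triangle}, it suffices to show that $p_!\CC_{Z^a}$ is non-characteristic. So let $\xi\in\ssupp(p_!\CC_{Z^a})$ be a covector at $m_0\in M$ that is pulled back from $S$. We will show that $\xi=0$. We may replace $M$ by a small polydisc around $m_0$, and shrink it as needed.

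\sss{An exhaustion function}
Choose disjoint sections $x_1,\dots,x_k$ of $\frX_M\to M$, with lifts $e_i:M\to\wt\cE$. Let $V'$ be one of $V,V_0,\dots,V_r$. For $k$ large, $\wt\cE(V')(-\sum x_i)$ has no nonzero section on any fiber. Evaluation at the $e_i$ then identifies the space of fiberwise sections of $\wt\cE(V')$ with a closed subspace of $M\times V'^k$. This subspace is the kernel of the boundary map to the vector bundle $R^1\pi_*\wt\cE(V')(-\sum x_i)$.

A Hermitian norm on $V'^k$ thus gives a norm $\|\cdot\|$ on sections. Sections of norm one over a compact subset of $M$ form a compact family. In particular, the derivatives of a section are bounded by a constant times its norm.

Extend $F_0$ to a polynomial map on $V$, and put
\[
\Omega=\{(m,y)\in M\times V^k: F_0(y)\ne0\text{ in }V_0^k\},\qquad \rho=1+\|y\|^2+\|F_0(y)\|^{-2}.
\]
Then $Z$ is closed in $\Omega$, and $(p,\rho):\Omega\to M\times\RR$ is proper. Lemma \ref{l:nonproper} gives points $\zeta_n=(m_n,y_n)\in Z$, covectors $\xi_n\to\xi$ and numbers $\epsilon_n\to0$ with
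\begin{equation}\label{covector}
p^*\xi_n+\epsilon_n\,d\log\rho\in\ssupp(\CC_{Z^a})\cap T^*_{\zeta_n}\Omega.
\end{equation}

\sss{Choice of a disc}
After passing to a subsequence, each $F_j(y_n)/\|F_j(y_n)\|$ converges to a nonzero section $\phi_j$ on $\frX_{m_0}$. Choose a section $x$ of $\frX_M\to M$, disjoint from the $x_i$, such that no $\phi_j$ vanishes at $x(m_0)$. Choose a fiber coordinate $z$ centered at $x$, and trivialize $\omega^{1/2}$ by $dz^{1/2}$.

Trivialize $\cE$ near $x$ so that the $f_j$-coordinate of $\phi_j(x(m_0))$ is nonzero for every $j$. This is possible because the translates of $f_j$ span $V_j^*$ and $G$ is irreducible. These coordinates stay nonzero on a small closed disc $\ov\Delta$ around $x$ that misses the $x_i$.

Let $Z'\subset Z$ be the open subset where $y(\ov\Delta)\subset O^\circ$. It contains $\zeta_n$ for large $n$. Over $Z'\times\Delta$, Lemma \ref{l:gauge} writes the universal section as $y=b\sigma$, with $\sigma$ independent of $z$. By part (2) of that lemma,
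\begin{equation}\label{bounded}
\text{the maps $b(\zeta_n,\cdot):\Delta\to B$ converge locally uniformly.}
\end{equation}

\subsection{Deforming the curve inside a disc}
We use Schiffer variations, in the form familiar from Virasoro uniformization \cite{BS}.

\sss{Vector fields with poles along $x$}
Consider $G$-invariant vector fields on the total space of $\cE$ that project to holomorphic vector fields on $M$, and that are holomorphic apart from a pole along $x$. Such a field acts on $\omega^{1/2}$ by the Lie derivative, so it lifts to $\wt\cE$. We view sections of associated bundles as equivariant maps on $\wt\cE$. Near $x$, we write an invariant field as the first order operator by which it acts on sections.

Let $w_0$ be any holomorphic vector field on $M$. Its local invariant lifts form a torsor under the relative Atiyah bundle $\mathrm{At}$ of $\cE$. Since $H^1(\frX_M,\mathrm{At}(lx))=0$ for large $l$, it has a lift $W_0$ with a pole of order at most $l$. Modulo holomorphic fields near $x$,
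\[
W_0\equiv\theta\partial_z+\tfrac12\theta'h+\kappa_0 .
\]
Here $\theta$ and $\kappa_0$ are polynomials in $z^{-1}$ with coefficients in $\cO(M)$ and $\frg\otimes\cO(M)$ respectively, and $\theta'=\partial_z\theta$.

Let $\kappa_1,\kappa_2,\dots$ be a basis of $z^{-1}\frg\oplus\cdots\oplus z^{-l-1}\frg$. Because $M\to\Bun_G(\pi)$ is smooth, the Kodaira--Spencer map $T_{M/S}\to R^1\pi_*\cE(\frg)$ is surjective. So for each $i\ge1$ there is an invariant field $W_i$ with polar part $\kappa_i$, whose projection $w_i$ to $M$ is tangent to the fibers of $M\to S$.

\begin{lemma}\label{l:field}
There are holomorphic functions $c_i$ and a holomorphic vector field $v$ on $Z'$ with the following properties.
\begin{enumerate}
\item We have $dp(v)=w_0+\sum_{i\ge1}c_iw_i$, and the sequences $c_i(\zeta_n)$ are bounded.
\item The local flow of $v$ preserves $Z^a\cap Z'$.
\item The sequence $v(\log\rho)(\zeta_n)$ is bounded.
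\end{enumerate}
\end{lemma}

\begin{proof}
Over $Z'\times\Delta$, consider the invariant meromorphic field
\[
R=b\circ\big(\theta\partial_z+\tfrac12\theta'(h-\eta)\big)\circ b^{-1}
=\theta\partial_z+\tfrac12\theta'h-\theta\,b'b^{-1}-\tfrac12\theta'\Ad(b)\eta .
\]
It projects to zero on $Z'$. Since $b^{-1}y=\sigma$ is independent of $z$, \eqref{eta} gives $Ry=0$.

There are unique holomorphic functions $c_i$ on $Z'$ such that $W=W_0+\sum c_iW_i$ has the same polar part as $R$. They are determined by $\theta$, $\kappa_0$ and a finite jet of $b$ at $x$. So they are bounded along $\zeta_n$, by \eqref{bounded}. Put $w=w_0+\sum c_iw_i$.

Regard $w$ as a map $Z'\times\mathrm{Spec}\,\CC[\varepsilon]/\varepsilon^2\to M$. Pulling back along it gives a first order deformation of the curve and bundle over $Z'$. The field $W$ trivializes this deformation away from $x$, and the holomorphic field $W-R$ trivializes it over $\Delta$. Extend $y$ constantly in each of the two trivializations. The two extensions agree on the punctured disc because $Ry=0$. We obtain a deformation of the section, that is, a vector field $v$ on $Z'$ with $dp(v)=w$. This proves (1).

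By construction $v$ has an invariant meromorphic lift $\hat v=(v,W)$ to $\wt\cE_{Z'}$. It satisfies $\hat vy=0$, and $\hat v-R$ is holomorphic over $\Delta$.

For (2), consider the set of points of $\frX_{Z'}$ where $y\notin Y$. It is proper over $Z'$ and misses $\ov\Delta$. It is preserved by the flow induced by $\hat v$, since $\hat vy=0$. Its image is the complement of $Z^Y$ in $Z'$. Hence the flow of $v$ preserves $Z^Y\cap Z'$.

It remains to check that $v(\res)=0$ there. Locally on $Z^Y\cap Z'$, choose a section $\tau_{\mathrm{out}}$ of $y^*\Psi$ away from $x$, and a lift $\wt\sigma\in\Psi$ of $\sigma$. Then $\tau_{\mathrm{in}}=b\wt\sigma$ is a section over $\Delta$, and $\res=\Res_x(\tau_{\mathrm{out}}-\tau_{\mathrm{in}})$. Therefore
\[
v(\res)=\Res_x(\hat v\tau_{\mathrm{out}})-\Res_x\big((\hat v-R)\tau_{\mathrm{in}}\big)-\Res_x(R\tau_{\mathrm{in}}).
\]
All three derivatives are relative $1$-forms, because the fields kill $y$. The first is holomorphic away from $x$, so its residue vanishes by the residue theorem. The second is holomorphic on $\Delta$. The third is $\frac12\theta'dz$ times the scalar $(h-\eta)\wt\sigma$, which does not depend on $z$, so it is exact. This proves (2).

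For (3), the equation $\hat vy=0$ shows that $v(y\circ e_i)$ is the derivative of $y$ along $de_i(w)-W$. This vector is tangent to $\wt\cE_m$, and it is bounded along $\zeta_n$ by (1). Hence $|v(y\circ e_i)|\le C\|y\|$ at $\zeta_n$, with $C$ independent of $n$. The same argument applies to the section $F_0(y)$. So $\|y\|^2$ and $\|F_0(y)\|^{-2}$ each have $v$-derivative bounded by a constant multiple of themselves, which gives (3).
\end{proof}

\sss{Proof of Theorem \ref{th:ULA}}
Extend $v$ to a neighborhood of $\zeta_n$ in $\Omega$. Its flow preserves $\CC_{Z^a}$, so every covector in $\ssupp(\CC_{Z^a})$ at $\zeta_n$ annihilates $v$. Pairing \eqref{covector} with $v$ gives
\[
\langle\xi_n,w_0\rangle+\sum_{i\ge1}\langle\xi_n,c_i(\zeta_n)w_i\rangle+\epsilon_n\,v(\log\rho)(\zeta_n)=0 .
\]
The last term tends to zero. So does the sum, because the $c_i(\zeta_n)$ are bounded and $\xi$ annihilates $T_{M/S}$. Thus $\langle\xi,w_0\rangle=0$. As $w_0$ was arbitrary, $\xi=0$. \qed

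\section{Nilpotent projection in families}

\subsection{The projector}
Beilinson's spectral projector \cite{AGKRRV} was extended to families in \cite{FK}, where the ind-constructible form of part (2) below is proved. We need a version for the left adjoint on all Betti sheaves, so we give a direct construction.

\begin{prop}\label{p:projector}
There is an endofunctor $\sfP_\pi$ of $\Sh(\Bun_G(\pi))$ with a map $\mathrm{id}\to\sfP_\pi$, both compatible with base change in $S$, such that:
\begin{enumerate}
\item on each fiber, $\sfP_\pi$ is the nilpotent projection;
\item if $\cK$ is weakly constructible and non-characteristic, then $\sfP_\pi\cK$ is horizontal.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathrm{pr}:\Bun_G(\pi)\times_S\frX\to\Bun_G(\pi)$ be the projection. Then $H_V=\mathsf H_V\circ\mathrm{pr}^*$, where $\mathsf H_V$ is the Hecke endofunctor at the moving point. By geometric Satake, $\mathsf H_{V^*}$ is adjoint to $\mathsf H_V$. So $H_V$ has the left adjoint $H_V^L=\mathrm{pr}_!\mathsf H_{V^*}[2]$, and the adjunction is compatible with base change.

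Let $\mathsf s,\mathsf t$ be the source and target maps of the fiberwise fundamental groupoid of $\frX$, and let $\mathsf e$ be its unit section. The fibers of $\mathsf s$ and $\mathsf t$ are universal covers of the curves, which are contractible as $g\ge1$. On sheaves over $\Bun_G(\pi)\times_S\frX$, define
\[
\Av=\mathsf t_!\,\mathsf s^*[2].
\]
This functor is left adjoint to $\mathsf s_*\mathsf t^*$. Applying $\mathsf e^*$ to the unit $\mathsf s^*\to\mathsf t^*\Av$ gives a map $\mathrm{id}\to\Av$.

For a single curve $X$, the sheaf $\Av\cA$ is locally constant along $X$. If $\cA'$ is locally constant along $X$, then $\mathsf s_*\mathsf t^*\cA'\to\mathsf e^*\mathsf t^*\cA'=\cA'$ is an isomorphism. Hence
\begin{equation}\label{Av}
\Hom(\Av\cA,\cA')\xrightarrow{\sim}\Hom(\cA,\cA').
\end{equation}

Choose a sequence $V(1),V(2),\dots$ of irreducible representations of $G^\vee$ in which each occurs infinitely often. Starting from $\cK_0=\cK$, define
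\[
\cA_n=\mathrm{fib}\big(H_{V(n)}\cK_{n-1}\to\Av H_{V(n)}\cK_{n-1}\big),\qquad
\cK_n=\mathrm{cone}\big(H^L_{V(n)}\cA_n\to\cK_{n-1}\big).
\]
Put $\sfP_\pi\cK=\colim_n\cK_n$. Every step commutes with base change.

To prove (1), take $S$ to be a point. If $\cF$ is nilpotent, then
\[
\Hom(H^L_{V(n)}\cA_n,\cF)=\Hom(\cA_n,H_{V(n)}\cF)=0
\]
by Theorem \ref{th:Hecke} and \eqref{Av}. Hence $\Hom(\sfP_\pi\cK,\cF)=\Hom(\cK,\cF)$. When $V(n)=V$, the map $\cA_n\to H_V\cK_n$ is zero by construction. So $H_V\cK_{n-1}\to H_V\cK_n$ factors through $\Av H_V\cK_{n-1}$. Thus $H_V\sfP_\pi\cK$ is a colimit of sheaves locally constant along $X$, and $\sfP_\pi\cK$ is nilpotent by Theorem \ref{th:Hecke}.

For (2), apply the decomposition theorem to an equivariant resolution of the Schubert variety. It shows that $\mathsf H_V$ is, up to a shift, a direct summand of a smooth pullback followed by a proper direct image. The functor $\Av$ is convolution with a shifted local system on $\frX\times_S\frX$, and $\frX\to S$ is smooth and proper. By \S\ref{ss:facts}(1), every $\cK_n$ is therefore weakly constructible and non-characteristic. Part (1) and Proposition \ref{p:colim} now give (2).
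\end{proof}

\subsection{Local constancy of periods}

\begin{prop}\label{p:pairing}
Let $\cK$ be a weakly constructible non-characteristic sheaf on $\Bun_G(\pi)$. Let $\cF$ be a horizontal sheaf over an analytic open subset $U\subset S$. Then $\Pi_!(\cK\otimes\cF)$ is locally constant on $U$.
\end{prop}

\begin{proof}
The dual of the stalk at $s$ is $\Hom(\cK_s,\DD\cF_s)$, and $\DD\cF_s$ is nilpotent. By Proposition \ref{p:projector} we may therefore replace $\cK$ by $\sfP_\pi\cK$, and assume that $\cK$ is horizontal.

Put $\cA=\Pi_!(\cK\otimes\cF)$. For open $U'\subset U$, the dual of $\Gamma_c(U',\cA)$ is $\Hom(\cK|_{U'},\DD\cF|_{U'})$, a Hom between horizontal sheaves. By Theorem \ref{th:FK}, the map $\Gamma_c(U'',\cA)\to\Gamma_c(U',\cA)$ is an isomorphism for all balls $U''\subset U'$. Let $a$ be the map from a ball $U'$ to a point. The unit $\cA|_{U'}\to a^!a_!(\cA|_{U'})$ then induces an isomorphism on the compactly supported cohomology of every ball in $U'$. So it is an isomorphism, and $\cA|_{U'}$ is constant.
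\end{proof}

Theorem \ref{th:ULA}, combined with Propositions \ref{p:projector} and \ref{p:pairing}, gives the rest of Theorem \ref{th:intro main}.

\begin{theorem}\label{th:main}
Let $Y$ be a twisted spherical variety. Then $\sfP_\pi\cP_Y$ is horizontal, and it restricts on each fiber to the nilpotent projection of the period sheaf. For every horizontal sheaf $\cF$ over an analytic open subset of $S$, the period $\Pi_!(\cP_Y\otimes\cF)$ is locally constant. \qed
\end{theorem}

Let $\LL_X$ be the Betti Langlands functor of \cite{GLC}. Its target consists of ind-coherent sheaves on the stack $\Loc_{G^\vee}(X)$ of local systems.

\begin{cor}\label{c:transform}
Let $U\subset S$ be contractible, so that the stacks $\Loc_{G^\vee}(\frX_s)$ for $s\in U$ are identified. Then the objects $\LL_{\frX_s}((\sfP_\pi\cP_Y)_s)$ are isomorphic to one another.
\end{cor}

\begin{proof}
By its construction in \cite{GLC}, the functor $\LL_X$ is determined by two structures on the category of nilpotent sheaves. One is the spectral action of $\mathrm{QCoh}(\Loc_{G^\vee}(X))$. The other is the nilpotent projection of the Whittaker period sheaf. It suffices to put both structures on the category of horizontal sheaves over $U$, compatibly with the restriction equivalences of Theorem \ref{th:FK}.

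For the Whittaker object, use Theorem \ref{th:main} for the twisted variety $G/N$. The spectral action is determined by the Hecke functors at several points, together with their fusion isomorphisms \cite{NY-spec}. These are defined over $U$ and commute with restriction to fibers. By \cite[Theorem 5.3.1]{NY}, they take horizontal sheaves to horizontal sheaves that are locally constant in the moving points. The construction of \cite{NY-spec} thus gives the required action. The objects in the statement all come from the one horizontal sheaf $\sfP_\pi\cP_Y|_U$, so they are isomorphic.
\end{proof}

\section{Periods of non-spherical varieties}

\subsection{The converse}
In this section $Y$ is an untwisted irreducible affine $G$-variety with $\CC[Y]^G=\CC$. We assume that $S$ is connected, that $\pi$ has a section $x$, and that every curve of genus $g$ occurs as a fiber. For example, take for $S$ a component of the moduli space of pointed curves with level $3$ structure.

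\begin{theorem}\label{th:converse}
If $Y$ is not spherical, there is a coweight $\lambda$ such that for all large $g$, the sheaf $\Pi_!(\cP_Y\otimes\Eis^\lambda)$ is not locally constant.
\end{theorem}

This is the implication (4)$\Rightarrow$(1) of Theorem \ref{th:intro converse}. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are Theorem \ref{th:ULA}, Proposition \ref{p:pairing} and Theorem \ref{th:FK}.

\begin{proof}[Proof of Corollary \ref{c:tensor}]
The quotient $Y=G^3/G$ by the diagonal is an affine homogeneous $G^3$-variety. By assumption $G$ has more positive roots than simple roots. So $\dim(G/B)^3>\dim G_{\mathrm{ad}}$, and $Y$ is not spherical. Theorem \ref{th:converse} gives $\lambda,\mu,\nu$ such that $\Pi_!(\Eis^\lambda\otimes\Eis^\mu\otimes\Eis^\nu)$ is not locally constant for large $g$. Since $\Eis^\nu$ is horizontal, Proposition \ref{p:pairing} shows that $\Eis^\lambda\otimes\Eis^\mu$ fails to be non-characteristic. Its Verdier dual $\mathcal{H}om(\Eis^\lambda,\DD\Eis^\mu)$ has the same singular support.
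\end{proof}

\sss{Reduction to virtual Poincar\'e polynomials}\label{sss:weights}
Fix $\lambda$. Let $\cB\to S$ classify $B$-bundles of degree $\lambda$ trivialized along the divisor $lx$. For large $l$ it is a variety. Let $q:Z\to S$ be the variety classifying a point $\cE$ of $\cB$ together with a section $y$ of $\cE(Y)$.

The direct image of $\CC$ along $\cB\to\Bun_B^\lambda(\pi)$ has constant cohomology sheaves. So $q_!\CC$ is a finite extension of shifts of $\Pi_!(\cP_Y\otimes\Eis^\lambda)$. It therefore suffices to show that $q_!\CC$ is not locally constant.

Let $\mathrm w(-)\in\mathbb Z[t]$ be the virtual Poincar\'e polynomial, defined by the weight filtration on compactly supported cohomology. It is additive on constructible sets and nonzero on nonempty ones. If $q_!\CC$ is locally constant, its cohomology sheaves are variations of mixed Hodge structure \cite{Sa}, and $\mathrm w(Z_s)$ is independent of $s$. We will show that $\mathrm w(Z_s)$ does depend on $s$.

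\subsection{Isotrivial sections}
Call a point $(\cE,y)$ of $Z$ {\em isotrivial} if $y$ lies generically in a single $B$-orbit.

\begin{lemma}\label{l:strata}
The variety $Y$ is a finite disjoint union of irreducible locally closed $B$-stable subvarieties $Y_i$ with the following properties.
\begin{enumerate}
\item $Y_i$ is the nonvanishing locus of a $B$-eigenfunction $f_i$ on $\ov{Y_i}$.
\item There is a map $Y_i\to C_i$ to a quasi-affine variety whose fibers are the $B$-orbits. It has a section, by which we regard $C_i\subset Y_i$.
\item The stabilizer $B_c$ of $c\in C_i$ is $T_i\ltimes N_c$, with $N_c\subset N$ and with $T_i\subset T$ independent of $c$. The number $k=\dim N_c$ is independent of $c$. So is the set $\Xi_i$ of $T$-weights in which the line $\wedge^k\frn_c\subset\wedge^k\frn$ has a nonzero component.
\end{enumerate}
\end{lemma}

\begin{proof}
By Noetherian induction, it suffices to find such a piece open in a given irreducible closed $B$-stable subvariety. Since $B$ is connected and solvable, (2) holds on a $B$-stable open subset \cite[Theorems 2 and 10]{Ro}. Over the function field of the quotient, the stabilizer of the section has a Levi subgroup that is $N$-conjugate into $T$. Subgroups of $T$ are defined over $\CC$. So (3) holds after translating the section and shrinking. Finally, every nonempty $B$-stable open subset contains one of the form (1).
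\end{proof}

\begin{lemma}\label{l:gonality}
There is a number $d$, depending on $Y$ and $\lambda$ but not on $g$, with the following property. If $\frX_s$ has gonality greater than $d$, then every point of $Z_s$ is isotrivial.
\end{lemma}

\begin{proof}
The coordinates on $C_i$ have the form $f/f_i^r$, where $f$ is an eigenfunction on $\ov{Y_i}$ with the same weight $\chi$ as $f_i^r$. Suppose $y$ lies generically in $Y_i$. Then $f(y)$ and $f_i(y)^r$ are sections of a line bundle of degree $\langle\chi,\lambda\rangle$. If the gonality exceeds this degree, their ratio is constant.
\end{proof}

\begin{prop}\label{p:isotrivial}
Let $Z_i\subset Z$ be the locally closed subset of isotrivial points lying generically in $Y_i$. Then $\mathrm w(Z_{i,s})$ is independent of $s$.
\end{prop}

\begin{proof}
We will compare $Z_i$ with varieties that are topologically locally trivial over $S$. Put $A=T/T_i$, and write $X$ for a fiber of $\pi$.

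A point $(\cE,y)$ of $Z_i$ determines a point $c\in C_i$ and a finite set $D=\{x\}\cup\{f_i(y)=0\}$. Over $X\setminus D$, the section $y$ is a reduction of $\cE$ to $B_c$. It induces a reduction $\tau_0$ of the $T$-bundle $\tau=\cE/N$ to $T_i$, that is, a section of the $A$-bundle $\tau/T_i$ over $X\setminus D$. Let $\nu_a$ be the order of this section at $a\in D$, a cocharacter of $A$. The {\em type} of the point consists of $\nu_x$ and the multiset $\{\nu_a\}_{a\ne x}$. For $a\ne x$, the weight of $f_i$ is positive on $\nu_a$.

A {\em splitting} is a further reduction from $B_c$ to $T_i$ over $X\setminus D$. Splittings exist, because $X\setminus D$ is affine and $N_c$ is unipotent. For a weight $\beta$, put $|\beta|=\langle\beta,2\rho^\vee\rangle$, where $2\rho^\vee$ is the sum of the positive coroots. The subgroups
\[
N^{(n)}=\exp\Big(\bigoplus_{\alpha>0}z^{-n|\alpha|}\frn_\alpha\tl{z}\Big)\subset N\lr{z}
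\]
exhaust $N\lr{z}$. They are stable under conjugation by $B\tl{z}$ and under changes of coordinate. A splitting gives a $T$-reduction of $\cE$ on the punctured disc at each $a\in D$. In a local trivialization of $\cE$, this is an element of $(B/T)\lr{z}=N\lr{z}$. Say the splitting has {\em level at most $n$} if these elements lie in $N^{(n)}$.

Let $\wt Z^{\nu,n}$ classify points of type $\nu$ with a splitting of level at most $n$. We first show that this is a variety for which $\mathrm w(\wt Z^{\nu,n}_s)$ is independent of $s$. A point of it amounts to the following data.
\begin{enumerate}
\item[(i)] A point $s$, a set $D\ni x$ labeled according to $\nu$, a $T$-bundle $\tau$ of degree $\lambda$ trivialized at $x$, and an isomorphism $\cO(\sum\nu_aa)\cong\tau/T_i$.
\item[(ii)] A point $c\in C_i$ and, for each $a\in D$, a modification of $\tau\times^TB$ at $a$ by an element $u_a\in N^{(n)}/N\tl{z}$, such that the section defined by $c$ is regular at $a$.
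\item[(iii)] A trivialization of the resulting $B$-bundle along $lx$ that induces the given one of $\tau$ at $x$.
\end{enumerate}

Let $Q$ be the variety of data (i). The space of labeled sets $D$ is a topological fiber bundle over $S$. The map from the relative Picard scheme of $T$ in degree $\lambda$ to that of $A$ is smooth and proper. So $Q$ is an $A$-torsor over a smooth proper family over the space of labeled sets.

Locally on $Q$, choose coordinates at the points of $D$. Choose also trivializations of $\tau$ there in which the section of $\tau/T_i$ is $z^{\nu_a}$. The data (ii) then form the fixed variety
\[
\Big\{(c,(u_a))\in C_i\times\prod_{a\in D}N^{(n)}/N\tl{z}\ :\ u_a^{-1}z^{\nu_a}c\in Y(\CC\tl{z})\text{ for all }a\Big\}.
\]
The data (iii) form a torsor under a unipotent group. Thus $\wt Z^{\nu,n}\to S$ is a composite of topological fiber bundles. The $!$-direct image of $\CC$ along it is locally constant, so $\mathrm w(\wt Z^{\nu,n}_s)$ is constant, as in \S\ref{sss:weights}.

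The images of the $\wt Z^{\nu,n}$ are countably many constructible sets covering $Z_i$, so finitely many of them cover it. Hence only finitely many types occur, the locus $Z_i^\nu$ of each type is constructible, and $\wt Z^{\nu,n}\to Z_i^\nu$ is surjective for large $n$.

We now compute the fibers of this map. Given one splitting of level at most $n$, the others differ from it by sections of $\tau_0\times^{T_i}N_c$ over $X\setminus D$ that lie in $N^{(n)}$ along $D$. The logarithm identifies these with $H^0(X,\cV_n)$, where $\cV_n$ is the subbundle of $\bigoplus_{\alpha>0}\tau(\alpha)(n|\alpha|D)$ extending $\tau_0\times^{T_i}\frn_c$. We have $\cV_0(nD)\subset\cV_n$ with torsion quotient, and the bundles $\cV_0$ form a bounded family. So for large $n$, $H^1(X,\cV_n)=0$ at every point of $Z_i^\nu$.

Fix $\beta_0\in\Xi_i$. All weights in $\Xi_i$ agree on $T_i$, so their differences are characters of $A$. Projection to the weight $\beta_0$ identifies $\det\cV_n$ with $\tau(\beta_0)$ away from $D$. Comparing the two along $D$ gives
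\[
\deg\cV_n=\langle\beta_0,\lambda\rangle+\sum_{a\in D}\min_{\beta\in\Xi_i}\big(\langle\beta-\beta_0,\nu_a\rangle+n|\beta|\big).
\]
This is constant on $Z_i^\nu$. By Riemann--Roch, all fibers of $\wt Z^{\nu,n}\to Z_i^\nu$ are affine spaces of the same dimension $e$. Hence $\mathrm w(Z^\nu_{i,s})=t^{-2e}\,\mathrm w(\wt Z^{\nu,n}_s)$ is independent of $s$. Summing over $\nu$ proves the proposition.
\end{proof}

\subsection{Non-isotrivial sections}

\begin{lemma}\label{l:exists}
If $Y$ is not spherical, then some smooth projective curve $X_0$ carries a $B$-bundle $\cE$ with a non-isotrivial section of $\cE(Y)$.
\end{lemma}

\begin{proof}
As there is no dense $B$-orbit, $Y$ has a nonconstant $B$-invariant rational function \cite{Ro}. Choose a smooth affine curve with a map $y$ to $Y$, along which this function is defined and nonconstant.

Let $K$ be an algebraic closure of the completed function field at a point at infinity of the curve. Since $\CC[Y]^G=\CC$, there is only one closed orbit $Gy_0$ in $Y$, and the same holds over $K$. By the Hilbert--Mumford criterion \cite{Ke}, there are a cocharacter $\mu$ of $G_K$ and an element $\gamma\in G(K)$ with $\lim_{a\to0}\gamma\mu(a)y=y_0$. The coordinates of $\gamma\mu(a)y$ are polynomials in $a$ with complex constant terms. They are therefore integral when $a\in K^\times$ has large valuation.

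Pass to a finite cover $X_0$ of the completed curve over which such elements $\gamma\mu(a)$ are defined at all points at infinity. Using them as transition functions, we extend the trivial $G$-bundle to $X_0$ in such a way that $y$ extends to a section. The standard $B$-reduction extends as well, since $G/B$ is proper. The section is not isotrivial, because the chosen invariant function is nonconstant along it.
\end{proof}

\sss{Proof of Theorem \ref{th:converse}}
Take $X_0$ and $\cE$ as in Lemma \ref{l:exists}, and let $\lambda$ be twice the degree of $\cE$. By Proposition \ref{p:isotrivial}, $\mathrm w(Z_s)$ is a constant plus the virtual Poincar\'e polynomial of the non-isotrivial locus in $Z_s$.

A general curve of genus $g$ has gonality $\lfloor(g+3)/2\rfloor$. So for large $g$, this locus is empty for general $s$, by Lemma \ref{l:gonality}. On the other hand, $X_0$ has a branched double cover of every large genus. When $\frX_s$ is such a cover, pulling back $\cE$ and its section gives a non-isotrivial point of $Z_s$. Thus $\mathrm w(Z_s)$ is not constant, and the theorem follows from \S\ref{sss:weights}. \qed

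\begin{thebibliography}{AGKRRV}

\bibitem[AGKRRV]{AGKRRV} D. Arinkin, D. Gaitsgory, D. Kazhdan, S. Raskin, N. Rozenblyum, Y. Varshavsky, {\em The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[BS]{BS} A. Beilinson, V. Schechtman, {\em Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988).

\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler, {\em Betti geometric Langlands}, arXiv:1606.08523.

\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, {\em Relative Langlands duality}, arXiv:2409.04677.

\bibitem[BLV]{BLV} M. Brion, D. Luna, Th. Vust, {\em Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986).

\bibitem[FK]{FK} J. F\ae rgeman, M. Kj\ae rsgaard, {\em Local constancy of the Betti automorphic category over the moduli of curves}, arXiv:2610.12384.

\bibitem[GN]{GN} D. Gaitsgory, D. Nadler, {\em Spherical varieties and Langlands duality}, Mosc. Math. J. 10 (2010).

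\bibitem[GLC]{GLC} D. Gaitsgory, S. Raskin, {\em Proof of the geometric Langlands conjecture I: construction of the functor}, arXiv:2405.03599.

\bibitem[GR]{GR} D. Gaitsgory, S. Raskin, {\em Geometric Langlands in positive characteristic from characteristic zero}, arXiv:2508.02237.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Ke]{Ke} G. Kempf, {\em Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Kj]{Kj} M. Kj\ae rsgaard, {\em Collisions of nilpotent Higgs fields}, arXiv:2610.17147.

\bibitem[Kn]{Kn} F. Knop, {\em The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994).

\bibitem[NY1]{NY-spec} D. Nadler, Z. Yun, {\em Spectral action in Betti geometric Langlands}, arXiv:1611.04078.

\bibitem[NY2]{NY} D. Nadler, Z. Yun, {\em The global nilpotent cone for universal curves}, arXiv:2603.01261.

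\bibitem[Ro]{Ro} M. Rosenlicht, {\em Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem[Sa]{Sa} M. Saito, {\em Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\end{thebibliography}

\end{document}
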